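\documentstyle[aps,prb,twocolumn]{revtex}
\begin{document}
\wideabs{
\title{Origin of the third $^{119}$Sn M\"ossbauer component in
phase-separated La$_{0.5}$Ca$_{0.5}$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperfine fields transferred to $^{119}$Sn in La$_{0.5}$Ca$_{0.5}$MnO$_3$ are calculated
with the orbital order taken into account. The three components measured at $4.2$ K, with
fields of $249$, $93$ and $47$ kOe, had been assigned to a ferromagnetic (FM) phase, a
CE-type antiferromagnetic phase and FM clusters. We show that the CE phase itself gives two
fields. For transfer by the $e_g$ electrons alone and an undisturbed host, the zigzag-chain
model predicts the third field from the first two with no adjustable parameter. The result
is $48$ kOe. The fields are thus explained by two phases, $30\%$ FM and $70\%$ CE, without
clusters. The two low fields of the field-cooled spectrum are also accounted for. Within the
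model, the $e_g$ occupations of the two Mn sites differ by less than $0.4$, even if Sn cuts
the chain. The published zero-field area ratio of the two CE components is not reproduced,
and a test of this point is specified.
\end{abstract}
}

\section{Introduction}
The manganite La$_{0.5}$Ca$_{0.5}$MnO$_3$ lies at the border between a ferromagnetic (FM)
metal and an antiferromagnetic (AF) insulator. The insulator has the CE structure, in which
FM zigzag chains are coupled antiferromagnetically. \cite{wollan,goodenough,radaelli}
Along a chain, bridge sites (nominally Mn$^{3+}$) alternate with corner sites (nominally
Mn$^{4+}$). Electron microscopy \cite{mori} and NMR \cite{allodi} have shown that the two
phases coexist.

Simopoulos, Kallias, Devlin and Pissas \cite{skdp} measured the phase fractions by
$^{119}$Sn M\"ossbauer spectroscopy. At $4.2$ K they resolved three components
(Table \ref{data}). A count of parallel and antiparallel Mn neighbors gives a single CE
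field, one third of the FM field, and this identified the first two. They concluded that no
AF arrangement of the neighbors could produce the third (CL) component. They attributed it
to FM clusters occupying a fifth of the sample.

That count gives every neighbor the same weight, whereas the CE phase is orbitally ordered.
Its chains are band insulators with strongly directional $e_g$ occupations,
\cite{solovyev,brink,jackeli} a description supported by recent photoemission on a layered
manganite. \cite{sawata} The difference $\delta$ between the $e_g$ occupations of the bridge
and corner sites is less certain. On-site repulsion alone gives $\delta\leq0.185$.
\cite{brink} Resonant x-ray scattering on Nd$_{0.5}$Sr$_{0.5}$MnO$_3$ gives a valence
difference of $0.16$. \cite{herrero} Volja et al. \cite{volja} have pointed out that such a
small charge contrast need not imply a small $\delta$, and they calculate $\delta=0.6$ for
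La$_{0.5}$Ca$_{0.5}$MnO$_3$.

The dependence of transferred fields on the orbital that carries the spin is well known.
\cite{owen,huang} It has been used to study half-doped manganites by $^{17}$O NMR,
\cite{oxygen} and the transfer from Mn$^{4+}$ to Sn was analyzed by Takano et al.
\cite{takano} We know of no orbital-resolved calculation for Sn in the CE phase.

In this paper we carry out that calculation. The corner and bridge sites give different
fields, and these match the AF and CL components. We also derive an upper bound on $\delta$
that holds both for an undisturbed host and when Sn acts as a vacancy for the $e_g$
electrons. The work is analytical, and the M\"ossbauer parameters are those published in
Ref. \onlinecite{skdp}.

\begin{table}
\caption{Fields $H$ and spreads $\Delta H$ (kOe) and relative areas at $4.2$ K, as tabulated
in Ref. \protect\onlinecite{skdp}.}
\label{data}
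\begin{tabular}{lcccccc}
 & \multicolumn{3}{c}{Zero field} & \multicolumn{3}{c}{Cooled in $60$ kOe}\\
 & FM & AF & CL & FM & \multicolumn{2}{c}{low-field}\\
\tableline
$H$        & 249 & 93 & 47 & 288 & 120(5) & 80(3)\\
$\Delta H$ & 28  & 24 & 10 & 28  & 21 & 21\\
Area (\%)  & 30(1) & 50(1) & 20(1) & 80(3) & 10(4) & 10(4)\\
\end{tabular}
\end{table}

\section{Model}
We denote by $|\alpha\rangle$, $\alpha=x,y,z$, the orbital $3\alpha^2-r^2$, and call it the
lobe along $\alpha$. The three lobes lie in the two-dimensional $e_g$ space and satisfy
\begin{equation}
\langle\alpha|\beta\rangle=-\frac12\quad(\alpha\neq\beta),\qquad
\sum_\alpha|\alpha\rangle\langle\alpha|=\frac32 .
\label{lobes}
\end{equation}
For a straight Mn--O--Sn bond, the lobe along the bond is the only $3d$ orbital with the
symmetry needed to mix with the Sn $s$ shells. We therefore write the field at the nucleus as
\begin{equation}
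{\bf H}=\sum_{i=1}^{6}(A+Bp_i)\,{\bf s}_i .
\label{field}
\end{equation}
Here ${\bf s}_i$ is the unit vector along the moment of neighbor $i$, and $p_i$ is the
occupation of its lobe pointing at Sn. The constants $A$ and $B$ are taken to be the same on
all bonds. The neighbor count of Ref. \onlinecite{skdp} corresponds to $B=0$.

The $t_{2g}$ term $A$ arises only through exchange polarization or bending of the bond. It
can be estimated from Ca$_{1-x}$Sr$_x$MnO$_3$, which has no $e_g$ electrons and where the Sn
field $6A$ runs from about $-75$ to $+20$ kOe. \cite{takano} We take $A=0$ as the leading
approximation, but keep $A$ in the formulas.

The $e_g$ electrons are described by the two-orbital double-exchange model with infinite
Hund coupling. An electron hops only between neighbors with parallel moments, and only
between the two lobes along their bond. The hopping amplitude is our unit of energy. In the
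CE phase the chains then decouple. \cite{solovyev,brink} On a bridge site only the lobe along
the chain takes part in the hopping, and the orthogonal orbital is taken to be empty. We
represent the interactions that favor charge order by lowering the bridge level by
$\Delta\geq0$, as in mean-field treatments. \cite{jackeli} The value of $\Delta$ will not be
needed. Octahedral tilts are neglected.

We treat the probe in two limits. In the first, Sn samples the occupations of the undisturbed
host. In the second, both $e_g$ orbitals of the substituted site are removed and the
electrons readjust.

\section{Results and Discussion}
\subsection{Orbital occupations}
The FM metal has cubic symmetry and half an $e_g$ electron per site. Every lobe therefore has
occupation $p_F=1/4$.

In a CE chain we label the bridges by integers $j$ and the corners by $j+\frac12$. The axis
$\alpha_j$ of bridge $j$ alternates between $x$ and $y$. The hopping from bridges to corners
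is $-T$, where
\begin{equation}
T|j\rangle=|j-{\textstyle\frac12},\alpha_j\rangle+|j+{\textstyle\frac12},\alpha_j\rangle .
\end{equation}
By Eq. (\ref{lobes}), $M=T^\dagger T$ has diagonal elements $2$ and nearest-neighbor elements
$-1/2$. Its eigenvalues are $\lambda=2-\cos k$.

Let $u$ be a normalized eigenvector of $M$. In the basis $u$, $Tu/\sqrt\lambda$ the
Hamiltonian has diagonal elements $-\Delta$ and $0$ and off-diagonal element $-\sqrt\lambda$.
Put $R=(\Delta^2+4\lambda)^{1/2}$. The lower state has energy $-(\Delta+R)/2$, with weight
$(1+\Delta/R)/2$ on the bridges and $(1-\Delta/R)/2$ on the corners. All other chain states
have nonnegative energy. There is one lower state per bridge, so at half doping exactly these
states are filled. The occupations of bridge $j$ and of any corner orbital $\phi$ are then
\begin{eqnarray}
n_j&=&\langle j|f(M)|j\rangle,\qquad f=\frac{1+\Delta/R}{2},\label{nb}\\
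p(\phi)&=&\langle T^\dagger\phi|g(M)|T^\dagger\phi\rangle,\quad
g=\frac{1-\Delta/R}{2\lambda}.\label{pc}
\end{eqnarray}
These formulas also hold for a cut chain, provided its matrix $M$ is positive definite.

We write $\langle\cdots\rangle$ for the average over $k$, and note that
$\langle1/\lambda\rangle=1/\sqrt3$. Equation (\ref{nb}) gives the bridge and corner
occupations
\begin{equation}
n_b=\frac{1+\delta}{2},\quad n_c=\frac{1-\delta}{2},\quad
\delta=\Delta\langle1/R\rangle .
\end{equation}
As $\Delta$ grows, $\delta$ rises from $0$ to the ionic value $1$.

For the corner lobe along $\alpha_j$ we have
$T^\dagger\phi=|j\rangle-\frac12|j+1\rangle$, and the other in-plane lobe is its mirror image.
Both have occupation
\begin{equation}
q=\langle g\,({\textstyle\frac54}-\cos k)\rangle .
\label{q}
\end{equation}
For the lobe along $z$ we have $T^\dagger\phi=-\frac12(|j\rangle+|j+1\rangle)$, whose Fourier
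weight is $(1+\cos k)/2=(3-\lambda)/2$. Its occupation is
\begin{equation}
q_z=\frac{\sqrt3-1-(3r-1)\delta}{4},\quad
r=\frac{\langle1/(\lambda R)\rangle}{\langle1/R\rangle}.
\label{qz}
\end{equation}
At $\delta=0$ this gives the known ratio $\sqrt3:1$ between the $x^2-y^2$ and $3z^2-r^2$
occupations of a corner. \cite{brink}

The number $r$ hardly depends on $\Delta$. Both $1/\lambda$ and $1/R$ decrease with
$\lambda$, so their covariance is nonnegative and $r\geq\langle1/\lambda\rangle$. On the
other hand $\sqrt\lambda/R$ is nondecreasing. Its covariance with $1/\lambda$, taken with the
weight $\lambda^{-1/2}$, is therefore nonpositive. Hence for every $\Delta\geq0$
\begin{equation}
\frac1{\sqrt3}\leq r\leq
\frac{\langle\lambda^{-3/2}\rangle}{\langle\lambda^{-1/2}\rangle}
=\frac{E(2/3)}{K(2/3)}<0.622 ,
\label{r}
\end{equation}
where $K(m)$ and $E(m)$ are the complete elliptic integrals of parameter $m$.

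\subsection{Hyperfine fields}
All corners of the CE structure are equivalent, and so are all bridges. Translations,
combined where necessary with spin reversal, carry any chain into any other. Inversion at a
bridge exchanges the adjacent corners, and the mirror through a corner exchanges the adjacent
bridges. An isolated Sn ion thus has two possible environments, and no symmetry relates one
to the other.

We first evaluate Eq. (\ref{field}) in the undisturbed host. In the FM phase
\begin{equation}
H_F=6A+{\textstyle\frac32}B .
\label{HF}
\end{equation}
This field is positive, since it increases in an applied field.

A Sn ion on a bridge has four corner neighbors in its plane, two with each spin direction.
All four present the same occupation $q$, so they cancel. The two neighbors along $z$ are
bridges with $p_i=n_b/4$, both antiparallel to the chain containing Sn. The field along their
moments is
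\begin{equation}
H_b=2A+\frac B4(1+\delta).
\label{Hb}
\end{equation}

For Sn on a corner the in-plane neighbors do {\it not} cancel. The two bridges of its own
chain point their occupied lobes at it, so $p_i=n_b$. The two antiparallel bridges of the
adjacent chain have their lobes across the bond, so $p_i=n_b/4$. The two neighbors along $z$
are antiparallel corners with $p_i=q_z$. The field along the moments of its own chain is
\begin{eqnarray}
H_c&=&-2A+B({\textstyle\frac32}n_b-2q_z)\nonumber\\
&=&-2A+\frac B4\left[5-2\sqrt3+(1+6r)\delta\right].
\label{Hc}
\end{eqnarray}

Eliminating $B$ and $\delta$ from Eqs. (\ref{HF})--(\ref{Hc}) gives our main result, a
relation among the three fields:
\begin{equation}
H_b=\frac{H_F}{6}+A+
\frac{H_c-\frac{5-2\sqrt3}{6}H_F+(7-2\sqrt3)A}{1+6r}.
\label{main}
\end{equation}
We set $A=0$ and insert the measured values $H_F=249$ kOe and $H_c=93$ kOe. By Eq. (\ref{r}),
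\begin{equation}
47.6\ {\rm kOe}<H_b<48.1\ {\rm kOe}.
\end{equation}
The measured field of the CL component is $47$ kOe. An AF arrangement of the neighbors can
therefore produce this component, and the arrangement is the CE order already known to be
present. The corresponding $\delta$ is $0.15$--$0.16$. If $A$ is left free, the three measured
fields give $\delta=0.14$, $B=168$ kOe and $A\approx-0.5$ kOe.

A second estimate does not use $H_c$ or the level shift $\Delta$. Equation (\ref{Hb}) requires
only the CE symmetry and an empty second orbital on the bridge, so it also holds for
interacting electrons. For $A=0$ it reads $H_b=(1+\delta)H_F/6$. The exact diagonalization of
van den Brink et al. \cite{brink} gives $\delta=0.171$ at their realistic repulsion $U=10$,
which yields $H_b=48.6$ kOe. Their whole range $0\leq U\leq\infty$ yields $41.5$ to $49.2$ kOe.

Agreement to $1$ kOe is better than the model warrants. In Eq. (\ref{main}), a change of
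$1$ kOe in $A$ moves $H_b$ by about $1.8$ kOe. The significant point is that orbital order
splits the single CE field of the neighbor count into two fields of the observed size
(Table \ref{calc}).

\begin{table}
\caption{Magnitudes of the calculated CE fields (kOe). The first row has $A=41.5$ kOe and
$B=0$. The other calculated rows have $A=0$ and $B=166$ kOe. Both choices give $H_F=249$ kOe
in the undisturbed host.}
\label{calc}
\begin{tabular}{lcc}
 & Corner & Bridge\\
\tableline
Neighbor count & 83 & 83\\
Ionic order, $\delta=1$ & 249 & 83\\
Zigzag chain, $\delta=0$ & 64 & 41.5\\
Zigzag chain, $\delta=0.15$ & 92--93 & 48\\
Chain cut by Sn, $\delta=0$ & 64 & 113\\
\tableline
Measured low fields & \multicolumn{2}{c}{93 and 47}\\
\end{tabular}
\end{table}

The ionic row of the table bears on the evidence for phase separation. For $A=0$ and
$\delta=1$, a pure CE phase would show fields equal to $H_F$ and $H_F/3$. Two zero-field
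components in the ratio $3:1$ would therefore not establish that two phases are present.
Three well separated components do exclude a uniform CE state, which has only two sites.

\subsection{Perturbation of the host by Sn}
The Sn$^{4+}$ ion has no $e_g$ orbital near the Fermi level, so we now remove the orbitals of
the substituted site. We show that, for $B>0$, this cannot lower $H_c$ or $H_b$ and cannot
raise $H_F$. The Fermi level is fixed by the host, and in the CE phase the negative-energy
states remain filled. Primes denote quantities in the presence of the vacancy.

Removing a corner subtracts a positive semidefinite term from $T^\dagger T$, so $M'\leq M$.
Each end row of $M'$ has diagonal element $1$ and a single off-diagonal element $-1/2$. Thus
$M'\geq1/2$ by diagonal dominance, and Eq. (\ref{nb}) applies. Inversion reverses the order
of positive operators, and
\[
\frac1R=\frac2\pi\int_0^\infty\frac{dy}{\Delta^2+4\lambda+y^2}.
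\]
It follows that $f(M')\geq f(M)$, so the two end bridges have $n_b'\geq n_b$. The other four
neighbors belong to intact chains. Hence
\begin{equation}
H_c'=H_c+2B(n_b'-n_b)\geq H_c ,
\label{cutc}
\end{equation}
with equality at $\Delta=0$.

Removing bridge $0$ deletes one row and column of $M$. The eigenvectors on $j\geq1$ become
$\sqrt2\sin kj$. The lobe of the end corner that points at Sn now has
$T'^\dagger\phi=-\frac12|1\rangle$, and its occupation is
$q'=\frac12\langle g\sin^2k\rangle$. The in-plane neighbors no longer cancel, and
Eq. (\ref{q}) gives
\begin{eqnarray}
H_b'-H_b&=&2B(q-q')\nonumber\\
&=&B\left\langle g\left[{\textstyle\frac12}+(1-\cos k)^2\right]\right\rangle\geq0 .
\label{cutb}
\end{eqnarray}
At $\Delta=0$ we have $g=1/(2\lambda)$, and the right side equals $\sqrt3B/4$.

For $A=0$ and $\delta=0$ the cut chain thus gives $H_c'=(5-2\sqrt3)B/4$ and
$H_b'=(1+\sqrt3)B/4$. These are again two low fields, in the ratio $1.78$ against the measured
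$1.98$, but the larger one now belongs to the bridge. The splitting is common to both limits,
while the site labels and the precise value of $\delta$ depend on the limit chosen.

In the metal, let ${\cal H}$ be the hopping Hamiltonian. The six lobes pointing at the
substituted site span the representations $A_{1g}$, $T_{1u}$ and $E_g$ of the cubic group. The
removed orbitals belong to $E_g$, so the occupations of the first two are unchanged. Let $\Pi$
project on the $E_g$ pair of lobe combinations. The lattice is bipartite, and the Fermi level
$\mu$ is negative at quarter filling. The occupation of this pair is therefore
$\frac12{\rm Tr}[\Pi F({\cal H}^2)]$, where $F$ is the unit step at $\mu^2$. On the sublattice
containing the six neighbors, Eq. (\ref{lobes}) gives ${\cal H}^2={\cal H}'^2+3\Pi$.

Consider a finite periodic cube of even side, and replace $F$ by a smooth nondecreasing
function. In the eigenbasis of ${\cal H}'^2+s\Pi$, with eigenvalues $x_m$, first-order
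perturbation theory gives
\begin{eqnarray}
&&\frac{d}{ds}{\rm Tr}\left[\Pi F({\cal H}'^2+s\Pi)\right]\nonumber\\
&&\qquad=\sum_{m,n}|\Pi_{mn}|^2\,\frac{F(x_m)-F(x_n)}{x_m-x_n}\geq0 ,
\end{eqnarray}
where the quotient means the derivative of $F$ when $x_m=x_n$. We integrate from $s=0$ to $3$,
take the volume to infinity, and then sharpen the step. The vacancy cannot increase the total
occupation of the six lobes. Since they are equivalent, $p_F'\leq1/4$ and
\begin{equation}
H_F'\leq6A+{\textstyle\frac32}B .
\label{cutF}
\end{equation}

These three inequalities bound $\delta$. The constant $A$ cancels from the sum of
Eqs. (\ref{Hb}) and (\ref{Hc}):
\begin{equation}
H_b+H_c=\frac B2\left[3-\sqrt3+(1+3r)\delta\right].
\end{equation}
Let $\Sigma$ be the sum of the magnitudes of the two measured CE fields, and let $H_F$ now
denote the measured FM field. Since $H_F>6A$, $B$ is positive. In either limit,
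Eqs. (\ref{cutc}), (\ref{cutb}) and (\ref{cutF}) give $\Sigma\geq H_b+H_c$ and
$B\geq\frac23(H_F-6A)$. Using $r\geq1/\sqrt3$ we obtain
\begin{equation}
\delta\leq\frac{1}{1+\sqrt3}\left[\frac{3\Sigma}{H_F-6A}-3+\sqrt3\right].
\label{bound}
\end{equation}
Neither the site labels nor the signs of the CE fields enter this bound.

For the published zero-field values and $A\leq0$, Eq. (\ref{bound}) gives $\delta<0.16$. A
conservative estimate takes $6A=+20$ kOe, the value $H_F=288-60=228$ kOe suggested by the
field-cooled spectrum, and the larger sum $\Sigma=160$ kOe found below. It gives
$\delta<0.39$. Within the model, this excludes both ionic order and the value $0.6$ of
Ref. \onlinecite{volja}.

The bound does not cover a site dependence of $B$, the electrostatic and elastic fields of Sn,
or a rotation of the bridge orbital. For example, rotating that orbital toward $x^2-y^2$ by a
small angle $\varphi$, at fixed $n_b$ and $q_z$, lowers $H_b+H_c$ by $2\sqrt3Bn_b\varphi$.
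This is about $6$ kOe per degree.

\subsection{Spectral areas and the field-cooled spectrum}
Randomly placed Sn ions populate corners and bridges equally. The field-cooled fit does have
two low-field components of equal area, but the zero-field fit has areas of $50\%$ and $20\%$.
The model does not reproduce this ratio. The two components overlap, however, so the division
of their total area depends on the shapes assumed for their field distributions.

To estimate the effect, we read $\Delta H$ as a Gaussian standard deviation; the shape is not
specified in Ref. \onlinecite{skdp}. The combined AF and CL distribution then has mean
$\bar H=79.9$ kOe. Its next three cumulants, in powers of kOe, are $\kappa_2=872$,
$\kappa_3=4.89\times10^3$ and $\kappa_4=-5.95\times10^5$. Two Gaussians of equal area, with
means $\bar H\pm d$ and variances $v\pm w$, have
\begin{equation}
\kappa_2=d^2+v,\quad\kappa_3=3dw,\quad\kappa_4=3w^2-2d^4 .
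\end{equation}
The solution is $d=23.5$, $v=320$ and $w=69$. Equal components at $103.4$ and $56.4$ kOe, with
spreads of $20$ and $16$ kOe, thus have the same first four moments as the published fit.
Inserted in Eqs. (\ref{HF})--(\ref{Hc}), they give $\delta=0.30$, $B=152$ kOe and
$A\approx3.5$ kOe, which indicates the systematic uncertainty of these parameters. Their sum
$\Sigma=2\bar H=160$ kOe is the same for any division into equal areas. Only a refit of the
raw spectra can show whether such a division is statistically acceptable.

The field-cooled spectrum provides an independent check. Suppose that cooling in $h=60$ kOe
turns the AF axis perpendicular to the field, and neglect canting. A zero-field value $H$ then
becomes $(H^2+h^2)^{1/2}$. The equal-area pair, obtained from zero-field data alone, becomes
\begin{equation}
119.5\ {\rm kOe}\quad{\rm and}\quad82.3\ {\rm kOe}.
\end{equation}
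The measured values are $120(5)$ and $80(3)$ kOe. The published pair, $93$ and $47$ kOe, gives
$111$ and $76$ kOe.

In Ref. \onlinecite{skdp} the two in-field components were instead taken to represent one AF
component broadened by powder averaging. The mean square field tests this reading without any
assumption on the orientation of the AF axis. In a rigid antiferromagnet the internal fields
${\bf H}$ and $-{\bf H}$ occur equally often, so an applied field adds exactly $h^2$ to the mean
square. Including the spreads, the predicted root mean square field is $113$ kOe if only the AF
component belongs to the antiferromagnet. It is $104$ kOe if the AF and CL components both do.
The measured value is $104(6)$ kOe, with the quoted errors treated as independent. This favors
the present assignment, though not decisively.

\subsection{Temperature dependence}
The CL field stays appreciable up to about $125$ K, and the spectra change little below
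$120$ K. \cite{skdp} This is expected of a site in an ordered antiferromagnet. It is hard to
obtain from FM clusters, whose field would have to be reduced by the factor $47/249=0.189$.
A static reduction would correspond to $0.66\,\mu_B$ per Mn, far below the $t_{2g}$ moment.

A reduction by fast relaxation in a constant bias $\epsilon$ gives the factor
$\tanh(\epsilon/k_BT)$ for a uniaxial cluster, or the Langevin function $L(\epsilon/k_BT)$ for
an isotropic one. The value $0.189$ at $4.2$ K fixes $\epsilon/k_B$ at $0.80$ K or $2.43$ K,
respectively. Since $\tanh y\leq y$ and $L(y)\leq y/3$, the field at $100$ K would be below
$2.1$ kOe in both cases. Such a splitting is smaller than the linewidth.

Above about $120$ K a single line appears in the spectra. The present picture then calls for
four components: FM, corner, bridge and the single line. The published analysis used three,
with CL describing the single line. We suggest that the reported collapse of the CL field at
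$125$ K reflects this change of role in the fit. That would explain why it coincides with the
onset of melting of the charge order. We make no claim about the origin of the single line.

The assignment can be tested on the existing spectra. A four-component fit should find two CE
components of equal area that show the same thermal hysteresis and disappear together.

\section{Conclusions}
Orbital order gives $^{119}$Sn two distinct hyperfine fields in the CE phase. Their calculated
values match the two low fields measured in La$_{0.5}$Ca$_{0.5}$MnO$_3$, including the $47$ kOe
field previously thought incompatible with AF order. The low-temperature fields therefore need
no cluster phase, and with this assignment the CE fraction at $4.2$ K is $70\%$ instead of
$50\%$. Within the model, the same fields limit the $e_g$ disproportionation to less than
$0.4$, whether or not Sn cuts the chains. The zero-field area ratio and the behavior above
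$120$ K remain to be checked by a refit of the spectra.

\end{document}
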